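\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\de}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title[Weak closure via spherical averages]
{Weak closure of singular abelian $L^p$-bundles via spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Petrache and Rivi\`ere that
integrality of the fluxes of a vectorfield through spheres survives weak
$L^p$-limits. Once the radius is fixed, the flux is a smoothing
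convolution in the centre, so weakly convergent vectorfields have strongly
convergent fluxes. No currents, slice distances or approximation theorems
are needed, and the argument also covers weak convergence in $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B^3\subset\R^3$ be the open unit ball and let $1\le p<\infty$. A
vectorfield $X\in L^p(B^3,\R^3)$ is said to have \emph{integer fluxes},
written $X\in L^p_{\Z}(B^3,\R^3)$, if
\[
\int_{\de B_r(a)}X\cdot\nu\,d\mathcal H^2\in\Z
\quad\text{for every }a\in B^3\text{ and a.e. }r\in(0,1-|a|).
\]
Here $\nu$ is the exterior unit normal. The model example is
$x/(4\pi|x|^3)$, which belongs to $L^p$ exactly when $p<3/2$. Our purpose
is to give a simple proof of the following result.

\begin{theorem}[Petrache--Rivi\`ere \cite{PR}]\label{thm:PR}
\leavevmode
\begin{enumerate}
\item[(i)] Let $1<p<3/2$. If a sequence $X_k\in L^p_{\Z}(B^3,\R^3)$
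converges weakly in $L^p$, then its limit belongs to $L^p_{\Z}(B^3,\R^3)$.
\item[(ii)] Every $\R^3$-valued Radon measure on $B^3$ is the limit, weakly
in the sense of measures, of a sequence $X_k\in L^1_{\Z}(B^3,\R^3)$.
\end{enumerate}
\end{theorem}

Apart from basic measure theory and functional analysis, the proof of (i)
uses only the theorems of Plancherel and Rellich. Part (ii) is proved by a
direct construction.

\section{Motivation: singular abelian bundles}

\subsection{The variational setting}
A vectorfield $X$ on $B^3$ corresponds to the $2$-form
$F=\iota_X(dx^1\wedge dx^2\wedge dx^3)$. Suppose that $F$ is the suitably
normalized curvature of a $U(1)$-bundle defined away from finitely many
points. Then the flux of $X$ through a sphere avoiding these points is a
first Chern number, hence an integer. Kessel and Rivi\`ere \cite{KR} took
this property as the definition of an $L^p$-curvature with arbitrary
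singular set. We denote by $\mathcal F^p_{\Z}(B^3)$ the resulting class of
$2$-forms, which corresponds to $L^p_{\Z}(B^3,\R^3)$. To minimize the
Yang--Mills type energy $\int|F|^p$ by the direct method, one needs to know
that weak limits stay in this class.

\subsection{The basic difficulty and the earlier proofs}
Weak limits of integer-valued functions need not be integer-valued, so some
strong convergence of the fluxes has to be found. On concentric spheres
this does not follow from weak convergence alone: the vectorfields
\begin{equation}\label{eq:example}
\sin(k|x|)\,\frac{x}{|x|}
\end{equation}
tend weakly to zero, while their fluxes $4\pi r^2\sin(kr)$ through
$\de B_r(0)$ keep oscillating.

Petrache and Rivi\`ere \cite{PR} fix the centre and use integrality to
exclude such oscillations. Building on work of Ambrosio--Kirchheim
\cite{AK} and Hardt--Rivi\`ere \cite{HR}, they define a distance between
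spherical slices by means of integer rectifiable currents. They prove that
it is nondegenerate using \cite{P}, control the slices by a maximal
function, and conclude with a compactness theorem for maps into a metric
space. The maximal estimate relies on writing $\operatorname{div}X$ as the
boundary of an integer rectifiable current.

For fluxes through cubes, this representation was derived from a strong
approximation theorem by Caniato \cite{C} and by Caniato and Gaia
\cite{CG}. The paper \cite{CG} also contains a detailed proof of weak
closure in all dimensions $n\ge2$, again through a slice distance. These
are the only earlier proofs of weak closure that we know. They give
information on individual families of slices which our method does not
give, and the slice distance is also used to define boundary values
\cite{P2}.

\subsection{Main result}
We prove Theorem \ref{thm:PR}(i) in a slightly more general form.

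\begin{theorem}[Main Theorem]\label{thm:main}
Let $1\le p<\infty$. If $X_k\in L^p_{\Z}(B^3,\R^3)$ and
$X_k\rightharpoonup X_\infty$ weakly in $L^p$, then
$X_\infty\in L^p_{\Z}(B^3,\R^3)$.
\end{theorem}

For $p=1$ the hypothesis means convergence against all $L^\infty$ test
fields, so there is no conflict with Theorem \ref{thm:PR}(ii). Since $L^p$
is reflexive for $1<p<\infty$, we recover the compactness statement of
\cite{PR}.

\begin{corollary}
If $1<p<\infty$, every $L^p$-bounded sequence in $\mathcal F^p_{\Z}(B^3)$
has a subsequence converging weakly in $L^p$ to an element of
$\mathcal F^p_{\Z}(B^3)$.
\end{corollary}

\subsection{Main points of the proof and outline of the paper}
We fix the \emph{radius} and let the \emph{centre} vary. The flux is then
the convolution of $X$ with a measure carried by a sphere, and this
operation turns weak convergence into strong convergence, whether or not
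the fluxes are integers. In particular, the behaviour of
\eqref{eq:example} is special to the centre $0$. Integrality thus passes to
the limit for almost every centre, and continuity of translations in $L^1$
takes care of the remaining ones.

The analytic ingredients are classical. The smoothing effect of spherical
averages comes from the Fourier decay of surface measure
\cite[Chapter VIII]{S}. Combining an $L^2$ smoothing estimate with
equi-integrability to obtain compactness in $L^1$ is familiar from the
averaging lemmas of Golse, Lions, Perthame and Sentis \cite{GLPS}. Our
contribution is the observation that these tools settle the closure
problem.

\emph{Section \ref{sec:flux}} shows that a negligible set of centres may be
ignored. \emph{Section \ref{sec:conv}} proves the strong convergence of the
fluxes, and \emph{Section \ref{sec:proof}} deduces Theorem \ref{thm:main}.
\emph{Section \ref{sec:p1}} contains the proof of Theorem
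\ref{thm:PR}(ii).

\section{Definition of the flux operators}\label{sec:flux}

We write $B_r=B_r(0)$. Vectorfields on $B^3$ are represented by Borel
functions and extended by zero to $\R^3$. For $X\in L^1(\R^3,\R^3)$,
$a\in\R^3$ and $r>0$ we put
\[
\Phi_rX(a):=\int_{\de B_r(a)}X\cdot\nu\,d\mathcal H^2
=r^2\int_{S^2}X(a+r\theta)\cdot\theta\,d\theta,
\]
with the value $0$ if $|X|$ is not integrable on $\de B_r(a)$. This is a
Borel function of $(a,r)$. Tonelli's theorem and polar coordinates give,
respectively,
\begin{align}
\int_{\R^3}|\Phi_rX(a)|\,da&\le4\pi r^2\|X\|_{L^1}
&&\text{for every }r>0,\label{eq:fixr}\\
\int_0^\infty|\Phi_rX(a)|\,dr&\le\|X\|_{L^1}
&&\text{for every }a\in\R^3.\label{eq:fixa}
\end{align}
Both bounds remain true with $\int_{\de B_r(a)}|X|\,d\mathcal H^2$ in place
of $|\Phi_rX(a)|$. Hence, when either variable is fixed, the flux is an
absolutely convergent integral for a.e. value of the other one. As an
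$L^1$-function of that variable, it depends linearly on $X$ and does not
depend on the Borel representative.

\begin{lemma}\label{lem:centres}
A vectorfield $X\in L^p(B^3,\R^3)$ belongs to $L^p_{\Z}(B^3,\R^3)$ if and
only if
\begin{equation}\label{eq:ae}
\text{for a.e. }r\in(0,1),\qquad\Phi_rX\in\Z\ \text{ a.e. in }B_{1-r}.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in B^3$ let
\[
g(a):=\int_0^{1-|a|}\dist(\Phi_rX(a),\Z)\,dr.
\]
By definition, $X$ has integer fluxes if and only if $g=0$ everywhere. By
Tonelli's theorem, \eqref{eq:ae} holds if and only if $g=0$ almost
everywhere. It therefore suffices to show that $g$ is continuous. The
function $\dist(\cdot,\Z)$ is $1$-Lipschitz and bounded by $1/2$. Applying
\eqref{eq:fixa} with centre $0$ to $X(a+\cdot)-X(b+\cdot)$, we get
\[
|g(a)-g(b)|\le\|X(a+\cdot)-X(b+\cdot)\|_{L^1(\R^3)}+\tfrac12|a-b|,
\]
and the right-hand side tends to $0$ as $b\to a$.
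\end{proof}

\section{The strong convergence theorem}\label{sec:conv}

In this section $r\in(0,1)$ is fixed. If $X$ vanishes outside $B^3$, then
$\Phi_rX$ vanishes outside $B_2$.

\begin{lemma}\label{lem:L2}
The operator $\Phi_r:L^2(B^3,\R^3)\to L^1(B_2)$ is compact.
\end{lemma}

\begin{proof}
With the convention $\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$,
Fubini's theorem gives $\widehat{\Phi_rX}=m\cdot\widehat X$, where for
$\xi\neq0$
\[
m(\xi)=r^2\int_{S^2}\theta\,e^{ir\xi\cdot\theta}\,d\theta
=2\pi r^2\,\frac{\xi}{|\xi|}\int_{-1}^1t\,e^{ir|\xi|t}\,dt.
\]
The second equality follows from the rotational symmetry about the axis
$\R\xi$. Clearly $|m|\le4\pi r^2$. One integration by parts bounds the
modulus of the last integral by $4/(r|\xi|)$, so
$|\xi|\,|m(\xi)|\le8\pi r$. By Plancherel's theorem, $\Phi_r$ is bounded
from $L^2(B^3,\R^3)$ to $W^{1,2}(\R^3)$. By Rellich's theorem, the
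embedding $W^{1,2}(B_2)\subset L^1(B_2)$ is compact.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $1\le p<\infty$. If $X_k\rightharpoonup X_\infty$ weakly in
$L^p(B^3,\R^3)$, then $\Phi_rX_k\to\Phi_rX_\infty$ strongly in $L^1(B_2)$.
\end{theorem}

\begin{proof}
We first note that
\begin{equation}\label{eq:equi}
\eta(M):=\sup_k\int_{\{|X_k|>M\}}|X_k|\,dx\longrightarrow0
\quad\text{as }M\to\infty.
\end{equation}
For $p>1$ this follows from $\eta(M)\le M^{1-p}\sup_k\|X_k\|_{L^p}^p$. For
$p=1$, which is not needed for Theorem \ref{thm:PR}, it is the
Dunford--Pettis theorem: a weakly convergent sequence in $L^1(B^3)$ is
uniformly integrable \cite[Theorem 4.30]{B}.

For fixed $M$, the truncations $X_k^M:=X_k\mathbf 1_{\{|X_k|\le M\}}$ are
bounded in $L^2(B^3,\R^3)$. By Lemma \ref{lem:L2}, the set
$\{\Phi_rX_k^M\}_k$ is totally bounded in $L^1(B_2)$. By \eqref{eq:fixr},
\[
\|\Phi_rX_k-\Phi_rX_k^M\|_{L^1}\le4\pi\,\eta(M)\quad\text{for all }k.
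\]
As $\eta(M)$ is arbitrarily small, $\{\Phi_rX_k\}_k$ is totally bounded
too, hence relatively compact in $L^1(B_2)$. Finally, \eqref{eq:fixr} shows
that $\Phi_r$ is a bounded linear map from $L^p(B^3,\R^3)$ to $L^1(B_2)$.
Thus $\Phi_rX_k\rightharpoonup\Phi_rX_\infty$ weakly, and by relative
compactness the convergence is strong.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:centres} to each of the countably many $X_k$. For a.e.
$r\in(0,1)$, all the functions $\Phi_rX_k$ are then integer-valued a.e. in
$B_{1-r}$. For such an $r$, Theorem \ref{thm:conv} gives
\[
\int_{B_{1-r}}\dist(\Phi_rX_\infty(a),\Z)\,da
\le\|\Phi_rX_\infty-\Phi_rX_k\|_{L^1}\longrightarrow0.
\]
So $X_\infty$ satisfies \eqref{eq:ae}, and Lemma \ref{lem:centres} yields
$X_\infty\in L^p_{\Z}(B^3,\R^3)$.
\end{proof}

\begin{rmk}
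The same proof works for fluxes through spheres in the unit ball of $\R^n$,
$n\ge2$. The multiplier becomes
\[
m(\xi)=|S^{n-2}|\,r^{n-1}\frac{\xi}{|\xi|}
\int_{-1}^1t\,(1-t^2)^{\frac{n-3}2}e^{ir|\xi|t}\,dt,
\]
which is bounded and tends to $0$ at infinity by the Riemann--Lebesgue
lemma. Hence $\sup_\xi|(e^{ih\cdot\xi}-1)m(\xi)|\to0$ as $h\to0$, and Lemma
\ref{lem:L2} follows from Plancherel's theorem and the Kolmogorov--Riesz
compactness criterion. The curvature of the sphere matters here. For the
cubes used in \cite{C,CG} the multiplier does not decay, and the argument
does not apply directly.
\end{rmk}

\section{The case $p=1$}\label{sec:p1}

Under convergence in the sense of measures, \eqref{eq:equi} can fail. As in
\cite{PR}, we exploit this by adding up many short dipoles. We build a
dipole by averaging over broken lines, which is the device behind
Bogovski\u\i's formula \cite{Bo}.

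\begin{lemma}\label{lem:dipole}
For all $x,v\in\R^3$ there is $D=D_{x,v}\in L^1(\R^3,\R^3)$, vanishing
outside $B_{|v|}(x)$, such that
\[
\int D=v,\qquad\|D\|_{L^1}\le3|v|,
\]
and $\Phi_rD(a)\in\Z$ for every $a\in\R^3$ and a.e. $r>0$.
\end{lemma}

\begin{proof}
If $v=0$ take $D=0$. Otherwise let $G:=B_{|v|}(x)$ and $z:=x+v$. For
$y\in G$, let $\gamma_y$ be the broken line from $x$ through $y$ to $z$. It
lies in $\overline G$ and has length at most $3|v|$. The formula
\[
\langle D,\phi\rangle:=\frac1{|G|}\int_G
\Big(\int_{\gamma_y}\phi\cdot d\ell\Big)dy,
\qquad\phi\in C(\R^3,\R^3),
\]
therefore defines a vector measure on $\overline G$ of total variation at
most $3|v|$.

Parametrizing the two segments, we see that $D$ is a difference of
push-forwards of bounded densities on $G\times(0,1)$ under the maps
$(y,t)\mapsto e+t(y-e)$, with $e\in\{x,z\}$. For each $t$ these maps are
invertible and affine in $y$. By Fubini's theorem, preimages of null sets
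are null, so $D$ is given by an $L^1$-vectorfield.

For every $u\in C^1(\R^3)$ we have $\int D\cdot\nabla u=u(z)-u(x)$. Linear
functions $u$ give $\int D=v$. Now fix $a\in\R^3$ and
$\psi\in C_c^\infty(0,\infty)$, and take
$u(y)=\int_{|y-a|}^\infty\psi(r)\,dr$. In polar coordinates about $a$ the
identity becomes
\[
\int_0^\infty\psi(r)\,\Phi_rD(a)\,dr=u(x)-u(z)
=\int_0^\infty\psi(r)
\big(\mathbf 1_{B_r(a)}(x)-\mathbf 1_{B_r(a)}(z)\big)\,dr.
\]
Since $\psi$ is arbitrary, $\Phi_rD(a)\in\{-1,0,1\}$ for a.e. $r$.
\end{proof}

The next proposition contains Theorem \ref{thm:PR}(ii).

\begin{proposition}
Let $\mu$ be an $\R^3$-valued Radon measure on $B^3$. There are
$X_k\in L^1_{\Z}(B^3,\R^3)$ such that
\begin{equation}\label{eq:meas}
\int\phi\cdot X_k\,dx\longrightarrow\int\phi\cdot d\mu
\quad\text{for all }\phi\in C_c(B^3,\R^3).
\end{equation}
If $|\mu|(B^3)<\infty$, then moreover $\|X_k\|_{L^1}\le3|\mu|(B^3)$, and
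\eqref{eq:meas} holds for all $\phi\in C(\overline{B^3},\R^3)$.
\end{proposition}

\begin{proof}
Fix $k\ge2$ and split $B_{1-1/k}$ into finitely many nonempty Borel sets
$E_j$ of diameter less than $1/k$. Pick $x_j\in E_j$, put $v_j:=\mu(E_j)$,
and choose an integer $N>k\max_j|v_j|$. Define
\[
Y_j:=N\,D_{x_j,\,v_j/N},\qquad X_k:=\sum_jY_j.
\]
By Lemma \ref{lem:dipole}, $Y_j$ vanishes outside
$B_{1/k}(x_j)\subset B^3$, has integral $v_j$, and satisfies
$\|Y_j\|_{L^1}\le3|\mu|(E_j)$. Sums of vectorfields with integer fluxes
have integer fluxes, so $X_k\in L^1_{\Z}(B^3,\R^3)$. Also
$\|X_k\|_{L^1}\le3|\mu|(B_{1-1/k})$.

The measure $\lambda_j:=Y_j\,dx-\mu\llcorner E_j$ is concentrated on
$B_{1/k}(x_j)$, has integral zero, and has total variation at most
$4|\mu|(E_j)$. If $\phi\in C(\overline{B^3},\R^3)$ has modulus of
continuity $\omega$, then
\begin{equation}\label{eq:cell}
\Big|\int\phi\cdot d\lambda_j\Big|
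=\Big|\int(\phi-\phi(x_j))\cdot d\lambda_j\Big|
\le4\,\omega(1/k)\,|\mu|(E_j).
\end{equation}
Summing over $j$, we find
\[
\Big|\int\phi\cdot X_k\,dx-\int_{B_{1-1/k}}\phi\cdot d\mu\Big|
\le4\,\omega(1/k)\,|\mu|(B^3),
\]
which proves the proposition when $\mu$ is finite.

If $\mu$ is only locally finite and $\phi\in C_c(B^3,\R^3)$, the left-hand
side of \eqref{eq:cell} vanishes unless $B_{1/k}(x_j)$ meets $\spt\phi$.
For large $k$, all the corresponding sets $E_j$ lie in a fixed compact set
$K\subset B^3$. The last estimate then holds with $|\mu|(K)$ in place of
$|\mu|(B^3)$, and \eqref{eq:meas} follows.
\end{proof}

\end{document}
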